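\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Finite field random matrix statistics in the persistence diagrams of random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We build the simplex on $n$ vertices dimension by dimension, inserting the faces of each dimension in a uniform random order. In the persistence diagram of degree $d-1$, a positive fraction of the points concentrates on a curve, and this fraction tends to one as $d$ grows. For every $d\ge2$, we determine the microscopic structure of the diagram along this curve. In characteristic $p$, it converges to the persistence diagram of two uniform random flags over $\F_p$, that is, to two Poisson processes matched by a Mallows permutation with parameter $1/p$. In characteristic zero, it is asymptotically monotone. Consequently, the diagrams over two fields of different characteristic differ in a positive fraction of their points.
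\end{abstract}

\section{Introduction}

Fix an integer $d\ge 2$ and a field $\F$. In the simplex on $[n]$, we call the $(d-1)$-dimensional faces \textbf{ridges} and the $d$-dimensional faces \textbf{cells}. Let $N=\binom nd$. Give each ridge $\tau$ an exponential time $b_\tau$ of mean $1$, and each cell $\sigma$ an exponential time $t_\sigma$ of mean $n-d$, all independent. Starting from the complete $(d-2)$-skeleton, we insert the ridges in the order of their times. When all of them are present, we do the same with the cells. Each of the two stages is a Linial--Meshulam process~\cite{LM,MW}. For $d=2$, this is the shuffled filtration used as a benchmark in computational topology~\cite{sparse}.

Homology classes of degree $d-1$ are born in the first stage and die in the second. Let $Z_r$ be the space of $(d-1)$-cycles over $\F$ supported on the ridges with $b_\tau\le r$, and let $B_s$ be the span of the boundaries of the cells with $t_\sigma\le s$. The \textbf{persistence diagram} is the set $\cP=\cP^{\F}\subset(0,\infty)^2$ determined by
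\[|\cP\cap([0,r]\times[0,s])|=\dim (Z_r\cap B_s).\]
It has $\binom{n-1}d=(1+o(1))N$ points.

M\'esz\'aros~\cite{Mtri} proposed persistence diagrams as a link between stochastic topology and the theory of random matrices over finite fields and $p$-adic rings. He showed that the diagram of a uniform triangular matrix over $\F_p$ is generated by a coin tossing rule: scan the unmatched indices backwards, and stop at each with probability $1-1/p$. We show that the same rule governs a positive fraction of $\cP$. This happens although the boundary matrix is sparse and deterministic, and only the order of its rows and columns is random.

We first locate the relevant part of the diagram. For $x\in[0,1]$, let
\[\Phi_{r,s}(x)=(1-x)\bigl(1-r-\log(1-x)\bigr)-\frac{s(1-x^{d+1})}{d+1}.\]
Let $\Gamma$ be the set of $(r,s)\in(0,\infty)^2$ for which $\Phi_{r,s}$ has more than one maximizer.

\begin{proposition}\label{propmacro}
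For every field and all $r,s>0$,
\[\lim_{n\to\infty}\frac{\E|\cP\cap((r,\infty)\times(s,\infty))|}{N}=\max_{x\in[0,1]}\Phi_{r,s}(x).\]
The set $\Gamma$ is the graph of a function on $(0,r_*)$, where $r_*=\log d-\frac{d-1}d$. At each of its points there are exactly two maximizers $x_-<x_+$. The limiting measure gives $\Gamma$ the mass
\[\kappa_d=\int_0^{r_*}(x_+-x_-)\,dr>0,\qquad\text{and}\qquad\lim_{d\to\infty}\kappa_d=1.\]
\end{proposition}

Fix $(r_0,s_0)\in\Gamma$ with maximizers $x_-<x_+$. We zoom in until individual points become visible, using the coordinates
\begin{equation}\label{eqscale}
u=N(x_+-x_-)(r-r_0),\qquad t=N\frac{x_+^{d+1}-x_-^{d+1}}{d+1}(s-s_0).
\end{equation}
Let $\cQ$ be the diagram $\cP$ in these coordinates, and let
\[\cQ_\delta=\cQ\cap\bigl([-\delta N,\delta N]\times[-2\delta N,2\delta N]\bigr).\]

Next we define the limit. Let $p$ be a prime, and let $Y_1,Y_2,\dots$ be independent with $\P(Y_i=k)=(1-p^{-1})p^{-(k-1)}$ for $k\ge1$. Let $\pi(i)$ be the $Y_i$th smallest positive integer not among $\pi(1),\dots,\pi(i-1)$. This is the infinite Mallows permutation with parameter $1/p$, see~\cite{GO}. Let $\xi_1<\xi_2<\cdots$ and $\zeta_1<\zeta_2<\cdots$ be Poisson processes of rate one on $(0,\infty)$, independent of each other and of $\pi$. Set
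\[\cM=\{(\xi_i,-\zeta_{\pi(i)})\,:\,i\ge1\}.\]
Let $\cM_p$ be the limit in law, as $i\to\infty$, of $\cM$ translated so that its $i$th point is the origin. We check in Section~\ref{SecFlags} that this limit exists.

A \textbf{local statistic} is a bounded measurable function of a locally finite subset of $\mathbb R^2$ that depends only on the part of the set in some fixed square $[-R,R]^2$. Our main result is the following.

\begin{theorem}\label{thmmain}
Let $d\ge2$ and $(r_0,s_0)\in\Gamma$, and let $\F$ have characteristic $p>0$. For every local statistic $\Theta$,
\[\lim_{\delta\to0}\limsup_{n\to\infty}\ \E\left|\frac1{2\delta N}\sum_{z\in\cQ_\delta}\Theta(\cQ-z)-\E\Theta(\cM_p)\right|=0.\]
\end{theorem}

Thus, seen from a typical point near $\Gamma$, the diagram converges to $\cM_p$. The limit depends neither on $d$ nor on the position on the curve, and no prime is exceptional.

Call a planar set \textbf{decreasing} if of any two of its points, the one with the larger first coordinate has the smaller second coordinate.

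\begin{theorem}\label{thmzero}
Let $\F$ have characteristic zero, and let $D_\delta$ be the least number of points whose removal makes $\cQ_\delta$ decreasing. Then
\[\lim_{\delta\to0}\limsup_{n\to\infty}\frac{\E D_\delta}{\E|\cQ_\delta|}=0.\]
\end{theorem}

So the characteristic, which is invisible in Proposition~\ref{propmacro}, can be read off from the fine structure of the diagram. Of two consecutively born classes on the curve, the older one dies first with limiting probability $1/(p+1)$ in characteristic $p$, and with limiting probability zero in characteristic zero. Obayashi and Yoshiwaki~\cite{OY} studied when a persistence diagram depends on the coefficient field. In our model, the dependence has the largest possible order.

\begin{corollary}\label{corfield}
If $\F$ and $\F'$ have different characteristics, then
\[\liminf_{n\to\infty}N^{-1}\,\E|\cP^{\F}\triangle\cP^{\F'}|>0.\]
\end{corollary}

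Laws of large numbers for persistence diagrams were proved by Hiraoka, Shirai and Trinh~\cite{HST} for geometric complexes. Linial and Peled~\cite{LP} found the limiting real Betti numbers of Linial--Meshulam complexes. M\'esz\'aros~\cite{Mpers} and Hino and Kanazawa~\cite{HK} obtained persistent versions of their result, and Proposition~\ref{propmacro} is a statement of the same kind. We include a proof because we need its by-products over finite fields. All of these results describe the diagram on the macroscopic scale.

Random matrix statistics in the homology of random complexes were observed experimentally by Kahle, Lutz, Newman and Parsons~\cite{KLNP}. For determinantal $2$-hypertrees, the Cohen--Lenstra law fails at $p=2$~\cite{M2} and was recently established at odd primes~\cite{CLhyper}. These results concern the homology of one complex. Theorem~\ref{thmmain} describes the joint behavior of all the nearby increments of the persistent Betti numbers, in both time parameters.

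Our proof does not compute moments. The Hessian of the expected corank is a Gram matrix, which compares the distribution of a random ridge with that of a random boundary in relative homology. Along $\Gamma$, this matrix is asymptotically of rank one, so the two distributions must agree. We extend this to sums of two and three random ridges. The common distribution is then unchanged by convolution, so it is uniform on a subspace.

We borrow several ideas. The identities for the derivatives of the rank are versions of the area theorem of coding theory~\cite{MMU}. The use of a few extra coordinate vectors to destroy short linear relations comes from the pinning method~\cite{pinning}. The use of convexity in Section~\ref{SecMacro} follows the selection principle of Chen, Mourrat and Xia~\cite{CMX}. Lemma~\ref{lemmaKK} uses the polynomial approximation argument from the dense model theorem~\cite{Gowers}. The relation between random flags and Mallows permutations is classical, see~\cite{DS}.

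\section{Growing subspaces and their persistence diagrams}

\subsection{The diagram in terms of ranks}

Ranks do not change under field extensions, so we assume that $\F=\F_p$ or $\F=\mathbb Q$. Let $V=\F^N$ be the space of $(d-1)$-chains, with basis $(e_\tau)$, and let
\[U(r,s)=\operatorname{span}\{e_\tau:b_\tau\le r\}+B_s.\]
Since boundaries are cycles, the intersection of these two summands is $Z_r\cap B_s$. Therefore,
\begin{equation}\label{eqmixed}
|\cP\cap((r,r']\times(s,s'])|=\dim U(r,s')+\dim U(r',s)-\dim U(r,s)-\dim U(r',s').
\end{equation}
Equivalently, $(r,s)\in\cP$ if and only if $r=b_\tau$ for some $\tau$, and $s>0$ is the first time at which $e_\tau\in U(r-,s)$. For a subspace $X$, we define the diagram of the family $U(r,s)+X$ by the same formula.

We let each ridge arrive repeatedly at rate $1$ and each cell at rate $1/(n-d)$, with first arrivals $b_\tau$ and $t_\sigma$. This does not change $U(r,s)$. Uniform random ridges now arrive at rate $N$, and uniform random cells at rate $N/(d+1)$.

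Let $a_k$ be the law of the sum of $k$ independent uniform elements of $\{\pm e_\tau\}$, and let $c$ be the law of $\partial\sigma$ for a uniform cell $\sigma$. These are probability measures on $V$.

Let $a,b$ be finitely supported signed measures on $V$, and let $U$ be a subspace. For a line $\ell$ of $V/U$, let $a_U(\ell)$ be the $a$-measure of the vectors whose image spans $\ell$. We define
\[\langle a,b\rangle_U=\sum_\ell a_U(\ell)b_U(\ell),\qquad\|a\|_U^2=\langle a,a\rangle_U.\]
If a sum lies in $U$ but one of its terms does not, then the other terms determine the line spanned by this term. Hence,
\begin{equation}\label{eqak}
a_1(U)^k\le a_k(U)\le a_1(U)^k+k\max_\ell\,(a_1)_U(\ell).
\end{equation}

\begin{lemma}\label{lemmagrow}
Let $U_t$ grow by the addition of vectors arriving as a Poisson process of intensity $b\otimes dt$. Let $S\le T$ be bounded stopping times, and let $a$ be a signed measure.
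\begin{enumerate}[(a)]
\item $\E\bigl(a(U_T)-a(U_S)\bigr)=\E\int_S^T\langle a,b\rangle_{U_t}\,dt$.
\item The expected total variation of $a(U_t)$ on $[S,T]$ is at most
\[\Bigl(\E\int_S^T\|a\|_{U_t}^2\,dt\Bigr)^{1/2}\Bigl(\E\int_S^T\|b\|_{U_t}^2\,dt\Bigr)^{1/2}.\]
\item If a subspace $W$ of dimension at most $j$ is chosen at time $S$, then for all $L>0$,
\[\E\, b\bigl((U_S+W)\setminus U_{S+L}\bigr)\le j/L.\]
\end{enumerate}
\end{lemma}
\begin{proof}
A vector spanning $\ell$ arrives at rate $b_{U_t}(\ell)$, and it changes $a(U_t)$ by $a_{U_t}(\ell)$. This gives (a), and (b) follows by the Cauchy--Schwarz inequality. For (c), the dimension of $U_t\cap(U_S+W)$ can increase at most $j$ times after $S$. It does so at rate $b((U_S+W)\setminus U_t)$, which is nonincreasing in $t$.
\end{proof}

\subsection{Two random flags}\label{SecFlags}

The permutation $\pi$ maps $\{1,\dots,k\}$ to itself with probability $\prod_{j\le k}(1-p^{-j})$, and after such a $k$ it starts afresh. These probabilities are bounded away from zero. By the renewal theorem, $\pi$ is a concatenation of i.i.d.\ finite permutations whose length is aperiodic and has finite mean, as observed in~\cite{BB}. Thus, $\cM_p$ exists, and the ergodic theorem gives, for every local statistic,
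\begin{equation}\label{eqLLN}
\frac1A\sum_{z\in\cM\cap((0,A]\times\mathbb R)}\Theta(\cM-z)\longrightarrow\E\Theta(\cM_p)\quad\text{in $L^1$, as }A\to\infty.
\end{equation}

Take two independent Poisson processes of rate one, and mark their points with independent uniform vectors of $\F_p^m$. Let $\mathcal D_m$ be the diagram defined by~\eqref{eqmixed}, where the marks of the first process replace the $e_\tau$ and those of the second replace the $\partial\sigma$. The number of its points beyond the $i$th arrival of the first process and the $j$th arrival of the second is the corank of a uniform $(i+j)\times m$ matrix. So the counting function of $\mathcal D_m$ involves the same corank dist\-ri\-bu\-tions as the persistent Betti numbers of~\cite{Mtri}.

\begin{lemma}\label{lemmaflag}
The convergence \eqref{eqLLN} holds for $\mathcal D_m$ in place of $\cM$, if first $m\to\infty$ and then $A\to\infty$.
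\end{lemma}
\begin{proof}
The second process generates a complete flag, whose dimension jumps at $m$ times. The gaps between these times are independent of each other and of the flag, and the $k$th gap from the end is exponential with rate $1-p^{-k}$.

Condition on the flag and on the first $i-1$ marks of the first process. In the quotient by these marks, the flag jumps exactly at those of the $m$ times that are not yet death times. The $i$th mark is uniform in this quotient. So it dies at the $k$th last unused time with probability $(1-p^{-1})p^{-(k-1)}$, for every available $k$.

As $m\to\infty$, we obtain a translate of $\cM$ with modified gaps, in total variation on bounded intervals of birth times. Since $\sum_k p^{-k}<\infty$, the modified gaps can be coupled to agree with those of $\zeta$ apart from finitely many. This does not affect~\eqref{eqLLN}.
\end{proof}

\section{The macroscopic limit -- The proof of Proposition~\ref{propmacro}}\label{SecMacro}

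Let $f_n(r,s)=1-N^{-1}\E\dim U(r,s)$. Then $f_n(r,0)=e^{-r}$, and
\begin{equation}\label{eqgrad}
\partial_rf_n=\E a_1(U)-1,\qquad\partial_sf_n=\frac{\E c(U)-1}{d+1},\qquad\text{where }U=U(r,s).
\end{equation}
By Lemma~\ref{lemmagrow}(a), the Hessian of $f_n$ is $N$ times the expected Gram matrix of $a_1$ and $c/(d+1)$. So the $f_n$ are convex and uniformly Lipschitz. Pass to a subsequence along which they converge to some $f$. If $f$ is differentiable at an interior point $z$ and $z_n\to z$, then $\nabla f_n(z_n)\to\nabla f(z)$, see~\cite[Theorem 24.5]{Rock}.

For a subspace $U$, let $G(U)=\{\tau:e_\tau\in U\}$. We view the indicator of a set of ridges as a symmetric function on $[n]^d$, and write $\av$ for uniform averages. A \textbf{cylinder} is a product of $d$ functions $[n]^d\to\{0,1\}$, the $i$th of which does not depend on the $i$th coordinate. A sequence of random sets $G$ is \textbf{$x$-quasirandom} if
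\[\max_{\varphi\text{ a cylinder}}|\av((\one_G-x)\varphi)|\to0\quad\text{in probability.}\]
For $g_0,\dots,g_d:[n]^d\to[0,1]$, let
\[\Lambda(g_0,\dots,g_d)=\av_{v\in[n]^{d+1}}\prod_{i=0}^dg_i(v_{-i}),\]
where $v_{-i}$ omits the coordinate $v_i$. As a function of one argument, $\Lambda$ equals $\av(g_i\varphi)$, where $\varphi$ is a convex combination of cylinders. Hence, if $G$ is $x$-quasirandom, the fraction of the cells having all their ridges in $G$ tends to $x^{d+1}$.

\begin{lemma}\label{lemmaregular}
Suppose that $f$ is differentiable at $(r,s)\in(0,\infty)^2$. Let $x=1+\partial_rf(r,s)$ and $U=U(r,s)$. Then, with limits taken in probability:
\begin{enumerate}[(a)]
\item $G(U)$ is $x$-quasirandom.
\item $c(U)\to x^{d+1}$.
\item For each $j$ and $a\in\{a_1,c\}$, we have $\max_{\dim W\le j}a(U+W)-a(U)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h=1/\log n$ and $U'=U(r+h,s+h)$. By the convergence of gradients,
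\begin{equation}\label{eqsprinkle}
\E a_1(U)\to x,\qquad\E\bigl(a(U')-a(U)\bigr)\to0\quad\text{for }a\in\{a_1,c\}.
\end{equation}
Part (c) follows from this and Lemma~\ref{lemmagrow}(c).

For (a), let $g$ be a function from the ridges to $[0,1]$. Add to $U$ a Poisson sample of the vectors $e_\tau$ with intensities $hg(\tau)$, and let $D_g$ be the expected increase in dimension, given $U$. Then $D_g\le h\sum_{\tau\notin G(U)}g(\tau)$. The sample can be coupled to lie in $U'$, and all ridges are equally likely to lie in $G(U')$. Adding the sample gradually, we obtain
\[\E D_g\ge h\bigl(1-\E a_1(U')\bigr)\sum_\tau g(\tau).\]

The variable $D_g$ is a function of the independent indicators of $b_\tau\le r$ and $t_\sigma\le s$. Their means have sum $v=O(N)$, and changing one of them changes $D_g$ by at most one. Freedman's martingale inequality~\cite{Freedman} gives
\[\P(|D_g-\E D_g|\ge\lambda)\le2\exp\left(-\frac{\lambda^2}{2v+2\lambda/3}\right).\]
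Take $\lambda=h^2N$. There are at most $2^{dn^{d-1}}$ cylinders, so we can take a union bound over their symmetrizations $g$ and over the functions $1-g$. With probability tending to one, all of these functions satisfy
\[\sum_{\tau\in G(U)}g(\tau)\le x\sum_\tau g(\tau)+o(N).\]
The case $g=1$ and \eqref{eqsprinkle} show that $|G(U)|/N\to x$. The upper bound for $1-g$ then gives the lower bound for $g$. This proves (a).

For (b), suppose that $\tau\notin G(U)$ lies in at least $\varepsilon n$ cells $\sigma$ with $\partial\sigma\in U$. For each of them, independently, the other $d$ ridges all arrive during $(r,r+h]$ with probability $(1-e^{-h})^d$. So $e_\tau\in U'$ with conditional probability $1-o(1)$. By \eqref{eqsprinkle}, the expected number of such $\tau$ is $o(N)$. Since $\varepsilon$ is arbitrary, only an $o(1)$ fraction of the cells have their boundary in $U$ and a ridge outside $G(U)$. Now (b) follows from (a).
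\end{proof}

By \eqref{eqgrad} and Lemma~\ref{lemmaregular}, wherever the gradient exists, it has the form
\[\nabla f=-\left(1-x,\ \frac{1-x^{d+1}}{d+1}\right).\]
The tangent plane at $(r,s)$ lies below $f$. Evaluating it at $(-\log(1-x),0)$ gives $f(r,s)\le\Phi_{r,s}(x)$. If $x=1$, we take a limit instead.

Conversely, fix $x_0\in[0,1)$. The derivative of $f$ in the direction $(-x_0^d,1)$ is
\[x_0^d(1-x)-\frac{1-x^{d+1}}{d+1},\]
which is smallest at $x=x_0$. We integrate from $(r+sx_0^d,0)$ to $(r,s)$. By Fubini's theorem, for almost all $(r,s)$ we get
\[f(r,s)\ge e^{-r-sx_0^d}+sx_0^d(1-x_0)-\frac{s(1-x_0^{d+1})}{d+1}\ge\Phi_{r,s}(x_0).\]
The last step uses $e^{-w}\ge(1-x_0)(1-w-\log(1-x_0))$.

By continuity, $f=\max\Phi$, so the full sequence $f_n$ converges. Since $\dim U(r,\infty)=N-o(N)$, equation~\eqref{eqmixed} gives the limit in Proposition~\ref{propmacro}. Off $\Gamma$, the function $f$ is differentiable, and Lemma~\ref{lemmaregular} holds with $x$ equal to the unique maximizer $x(r,s)$.

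It remains to describe $\Gamma$. Let $x_*=(d-1)/d$ and $s_*=x_*^{1-d}$. We have
\[\Phi_{r,s}'(x)=\log(1-x)+r+sx^d,\qquad\Phi_{r,s}''(x)=sdx^{d-1}-\frac1{1-x}.\]
For $s\le s_*$, the function is strictly concave. For $s>s_*$, it is strictly convex on an interval around $x_*$ and strictly concave on both sides of it. So there are at most two maximizers, and if there are two, this interval separates them. Maximizers increase strictly with $s$ and tend to $1$. At $s=s_*$, the maximizer is below $x_*$ exactly when $r<r_*$. Thus, there is exactly one jump for each $r<r_*$, and none otherwise.

The identity $f(r,s)=\int_r^\infty(1-x(r',s))\,dr'$ gives the formula for $\kappa_d$. Finally, let $w=1-x_-\ge1/d$. From $\Phi'(x_-)=0$ and $\Phi''(x_-)\le0$, we get
\[r\le-\log w\le r+\frac1{dw}\le r+1.\]
So $w\to e^{-r}$ as $d\to\infty$, while $x_+\ge x_*\to1$. Fatou's lemma gives $\kappa_d\to1$. \qed

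\section{Adding a few random relations}

The next lemma allows us to add random vectors that ignore the geometry of the simplex.

\begin{lemma}\label{lemmaplant}
Let $X$ be the span of a fixed number of independent vectors, each of law $a_2$ or $a_3$, independent of the filtration. The diagrams of $U(r,s)$ and of $U(r,s)+X$, restricted to $(r_0/2,2r_0]\times(s_0/2,2s_0]$, have total variation distance $o(1)$.
\end{lemma}
\begin{proof}
We simulate a vector of law $a_k$ by a path of cells $\sigma_i=\{i,\dots,i+d\}$, $1\le i\le3dk$. Call the ridges $\sigma_i\cap\sigma_{i+1}$ \emph{inner}. Call the $k$ ridges $\sigma_i\setminus\{i+1\}$ with $3d\mid i$ \emph{terminal}, and call all other ridges of the path \emph{lateral}. The terminal ridges are disjoint, and every other ridge has a vertex outside their union. We orient the cells and the terminal ridges so that $\sum_i\partial\sigma_i$ is the sum of the terminal ridges plus a combination of lateral ones.

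Take one path for each generator of $X$, and consider injections $\phi$ of their disjoint union into $[n]$. We say that $\phi$ is \emph{free} if
\begin{itemize}
\item its lateral ridges have $b_\tau\le r_0/2$, and
\item its inner ridges have $b_\tau>2r_0$ and lie in no cell with $t_\sigma\le2s_0$.
\end{itemize}
We say that $\phi$ is \emph{full} if the same holds, except that the cells of the paths themselves have $t_\sigma\le s_0/2$.

Choose $\phi$ uniformly on the terminal vertices. Since $d\ge2$, the terminal ridges get independent uniform signs. So their sums can be coupled to equal the generators of $X$ with probability $1-o(1)$.

Next, choose a uniform free extension. A given extension is free with probability tending to a positive constant. For two extensions with disjoint nonterminal vertices, these events involve disjoint sets of ridges and only $O(1)$ common cells, so they are asymptotically independent. By Chebyshev's inequality, the number of free extensions divided by its mean tends to $1$ in $L^1$. Up to $o(1)$ in total variation, we may therefore choose $\phi$ uniformly and then condition the times on $\phi$ being free.

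Now resample the times of the cells of the paths, conditioned to be at most $s_0/2$. The result is the original model conditioned on a uniform $\phi$ being full. Its density with respect to the original model is the number of full injections divided by its mean.

This ratio also tends to $1$ in $L^1$. Indeed, disjoint injections are asymptotically independent. The pairs that share $w\ge1$ vertices and $j$ cells contribute $O(n^{j-w})$ to the normalized second moment, and $w\ge j+d$ whenever $j\ge1$. So the new family $U'(r,s)$ has the original law up to $o(1)$.

In our rectangle, $U(r,s)$ contains the lateral ridges, and the vectors of $U(r,s)+X$ vanish on the inner ridges. For each path, the boundaries $\partial\sigma_i$ project onto the full space of its inner coordinates, and the kernel is spanned by their sum. Thus, $\dim U'(r,s)-\dim(U(r,s)+X)$ is the number of inner ridges. This constant cancels in~\eqref{eqmixed}.
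\end{proof}

\section{The critical window}

\subsection{The setup}

From now on, we use the coordinates \eqref{eqscale} and write $U(u,t)$. Let $M=\delta N$ and $H=1/\delta$. It suffices to prove our theorems along sequences in which $\delta\to0$ and $n$ is sufficiently large in terms of $\delta$. All limits refer to such a sequence. For random quantities, $o(1)$ means convergence to zero in probability. The constants $C$ depend only on $d$ and $(r_0,s_0)$.

For $a\in\{a_1,a_2,a_3,c\}$, let $k$ be $1,2,3$ or $d+1$, respectively, and set
\[\Delta_a=x_+^k-x_-^k,\qquad\tilde a=\frac a{\Delta_a},\qquad y_a(U)=\frac{a(U)-x_-^k}{\Delta_a}.\]
We write $y_k=y_{a_k}$ and $\Delta=\Delta_{a_1}$. The functions $y_a$ are bounded and increasing in $U$. Up to signs, ridges arrive with intensity $\tilde a_1\otimes du$, and boundaries with intensity $\tilde c\otimes dt$.

The function $\Phi_{r,s}$ is affine in $(r,s)$, and $\Phi_{r,s}(x_+)-\Phi_{r,s}(x_-)=(u+t)/N$. So for fixed $\alpha+\beta\ne0$ and small $\delta$, the maximizer at $(u,t)=(\alpha M,\beta M)$ is unique. It tends to $x_+$ if $\alpha+\beta>0$, and to $x_-$ otherwise. By Lemma~\ref{lemmaregular} and \eqref{eqak}, we may therefore assume that
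\begin{equation}\label{eqphases}
\max_{\dim W\le2H^2}\bigl|y_a(U(\alpha M,\beta M)+W)-\one(\alpha+\beta>0)\bigr|=o(1)
\end{equation}
for all four measures $a$ and all $\alpha+\beta\neq0$. (We first arrange this for rational $\alpha,\beta$, and then use monotonicity.) We may also assume that
\[G_-=G(U(-M,-2M))\quad\text{and}\quad G_+=G(U(M,2M))\]
are $x_-$-quasirandom and $x_+$-quasirandom, respectively.

For $k=2,3$, take an independent Poisson process of intensity $\tilde a_k\otimes dh_k$. For $h=(h_2,h_3)\in[0,H]^2$, let $X_h$ be the span of the vectors that have arrived by the times $h_2$ and $h_3$. With probability $1-o(1)$, we have $\dim X_{(H,H)}\le H^2$, so \eqref{eqphases} applies to these perturbations.

Let $u$ be an independent uniform point of $[-M,M]$. We study the process
\[U_t=U(u,t)+X_h,\qquad-2M\le t\le2M.\]
By \eqref{eqphases}, each $y_a(U_t)$ increases from $o(1)$ to $1+o(1)$. We omit the subscript $U_t$ from norms and inner products.

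\subsection{Ridges and boundaries have the same distribution}

\begin{lemma}\label{lemmatwo}
Uniformly in the choice of $h$, we have
\[\sup_t|y_1(U_t)-y_c(U_t)|=o(1)\qquad\text{and}\qquad\sup_t\|\tilde a_1-\tilde c\|=o(1).\]
\end{lemma}
\begin{proof}
Lemma~\ref{lemmagrow}(a) in the $t$ direction gives, for each of the four measures $a$,
\begin{equation}\label{eqarea}
\E\int_{-2M}^{2M}\langle\tilde a,\tilde c\rangle\,dt\to1.
\end{equation}
Using it in the $u$ direction instead, we get
\[\E\int_{-2M}^{2M}\|\tilde a_1\|^2dt=\frac1{2M}\int_{-2M}^{2M}\E\bigl[y_1(U(M,t)+X_h)-y_1(U(-M,t)+X_h)\bigr]dt.\]
By \eqref{eqphases}, the integrand at $t=\beta M$ tends to $1$ for $|\beta|<1$ and to $0$ for $|\beta|>1$. So this expression also tends to $1$. Expanding the square,
\[\E\int_{-2M}^{2M}\|\tilde a_1-\tilde c\|^2dt\to1-2+1=0.\]
The first claim now follows from Lemma~\ref{lemmagrow}(b).

Cells arrive at the constant rate $1/\Delta_c$. Hence, the sum of $\|\tilde a_1-\tilde c\|^2$ over the states preceding an arrival has expectation tending to zero. This covers every state except possibly $U_{2M}$. In that state, all lines have mass $o(1)$ by \eqref{eqphases}, so the norm is $o(1)$ there as well.
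\end{proof}

\subsection{The transition takes a bounded time}

Let $\theta=\Delta^{d+1}/\Delta_c\in(0,1]$. Define $\Psi(y)=(1-\theta)y+\theta y^{1+1/d}$ on $[0,1]$, and $\Psi(y)=y$ elsewhere. This function is increasing and Lipschitz, and $\Psi(y)<y$ for $0<y<1$.

\begin{lemma}\label{lemmaKK}
Uniformly in $t$ and $h$, the fraction of the cells having all their ridges in $G(U_t)$ is at most
\[x_-^{d+1}+\Delta_c\Psi(y_1(U_t))+o(1).\]
\end{lemma}
\begin{proof}
Let $G=G(U_t)$, and let $y$ be the point of $[0,1]$ closest to $y_1(U_t)$. We have $G_-\subseteq G$ and $|G\setminus G_+|=o(N)$, and $G\setminus G_-$ has density $y\Delta+o(1)$.

Let $\varphi$ be a convex combination of cylinders. Its powers are again of this form. By polynomial approximation, $\one_{G_\pm}-x_\pm$ is asymptotically orthogonal to $(\varphi-\lambda)_+$, uniformly in $\varphi$ and $\lambda\in[0,1]$. Using $\varphi\le\lambda+(\varphi-\lambda)_+$ on $G\setminus G_-$, we obtain
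\[\av(\one_G\varphi)\le x_-\av\varphi+\Delta\bigl(\lambda y+\av(\varphi-\lambda)_+\bigr)+o(1).\]
Choose $\lambda$ and a function $g:[n]^d\to[0,1]$ of mean $y$ such that $g=1$ where $\varphi>\lambda$, and $g=0$ where $\varphi<\lambda$. Then the right hand side is $\av((x_-+\Delta g)\varphi)+o(1)$.

Applying this to one argument of $\Lambda$ at a time, we find $g_0,\dots,g_d$ of mean $y$ with
\[\Lambda(\one_G,\dots,\one_G)\le\Lambda(x_-+\Delta g_0,\dots,x_-+\Delta g_d)+o(1).\]
Expand the right hand side. Every nonempty product of the $g_i$ has mean at most $y$. For the full product, the Loomis--Whitney inequality (see~\cite{Finner}) gives
\[\Lambda(g_0,\dots,g_d)\le\prod_i(\av g_i^d)^{1/d}\le y^{1+1/d}.\]
The coefficients of the nonempty products add up to $\Delta_c$, and that of the full product is $\Delta^{d+1}$. The bound follows.
\end{proof}

Let
\[y^{[j]}(U)=\max_{\dim W\le j}y_c(U+W).\]
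For $0<\eta<1/4$, let $S=S_\eta$ be the first time at which $y^{[2]}(U_t)\ge\eta$, truncated at $3M/2$. By \eqref{eqphases}, we have $-2M<S<3M/2$ with probability $1-o(1)$.

\begin{lemma}\label{lemmawindow}
For every $\eta$,
\[\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_h\ \P\bigl(y_c(U_{S+L})<1-\eta\bigr)=0.\]
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$. We first show that for a large enough $J$, with probability at least $1-\varepsilon-o(1)$,
\begin{equation}\label{eqboot}
y_c(U_t)\le\Psi(y^{[J]}(U_t))+C\varepsilon\quad\text{for all }t.
\end{equation}

Let $z(U)=J^{-1}\sum_{j=0}^{J-1}y^{[j]}(U)$. This function is increasing in $U$, and $y_c\le z\le y^{[J]}$. If $U'$ is obtained by adding $d$ vectors to $U$, then $y^{[j]}(U')\le y^{[j+d]}(U)$, so
\[z(U')\le z(U)+C/J.\]
For $v\in V$, let $Z(v)$ be the value of $z(U_t)$ at the first time at which $v\in U_t$. If there is no such time, let $Z(v)=z(U_{2M})$.

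Choose a uniform ridge $\tau$ and a uniform cell $\sigma\supset\tau$. Modify the process by declaring the other $d$ ridges of $\sigma$ to be present at time $u$, and let $Z'$ be the resulting function. In the modified process, $e_\tau$ enters the subspace no later than either $e_\tau$ or $\partial\sigma$ does in the original one. Thus,
\[Z'(e_\tau)\le\min(Z(e_\tau),Z(\partial\sigma))+C/J.\]

Given $\tau$ and $u$, consider the number of cells containing $\tau$ whose other $d$ ridges are all present. It is binomial with $n-d$ trials and success probability bounded away from zero. The modification biases the law of the process by this number, so it changes the law by $o(1)$ in total variation. Hence, $\E Z'(e_\tau)=\E Z(e_\tau)+o(1)$, and so
\[\E\bigl(Z(e_\tau)-Z(\partial\sigma)\bigr)_+\le C/J+o(1).\]
For large $J$, Markov's inequality gives an event of probability at least $1-\varepsilon-o(1)$ on which all but an $\varepsilon$ fraction of the cells satisfy $Z(e_\tau)\le Z(\partial\sigma)+\varepsilon$ for each of their ridges.

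Work on this event and fix $t$. If $z(U_t)+\varepsilon\ge z(U_{2M})$, then $y^{[J]}(U_t)\ge1-\varepsilon-o(1)$, and \eqref{eqboot} is immediate. Otherwise, let $U_{t'}$ be the last state with $z(U_{t'})\le z(U_t)+\varepsilon$. Every nonexceptional cell with $\partial\sigma\in U_t$ has all its ridges in $G(U_{t'})$. By Lemma~\ref{lemmatwo},
\[y_1(U_{t'})\le z(U_{t'})+o(1)\le y^{[J]}(U_t)+\varepsilon+o(1).\]
So Lemma~\ref{lemmaKK} gives \eqref{eqboot}.

Now take $J\ge2$ and $L_0=J/\varepsilon^2$, and let $w_i=y_c(U_{S+iL_0})$. By Lemma~\ref{lemmagrow}(c), for each fixed $i$, we have
\[y^{[J]}(U_{S+iL_0})\le w_{i+1}+\varepsilon\]
with probability at least $1-\varepsilon$. These inequalities and \eqref{eqboot} give $w_1\ge\eta-\varepsilon$ and $w_i\le\Psi(w_{i+1})+C\varepsilon$.

Let $\gamma>0$ be the minimum of $y-\Psi(y)$ on $[\eta/2,1-\eta]$. If $\varepsilon$ is small, then for $i\ge1$, either $w_{i+1}\ge1-\eta$ or $w_{i+1}\ge w_i+\gamma/2$. So the level $1-\eta$ is reached within $\lceil2/\gamma\rceil+1$ steps, apart from an event of probability at most $C\varepsilon/\gamma+o(1)$. Since $\varepsilon$ is arbitrary, the lemma follows.
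\end{proof}

\subsection{Sums of ridges have the same distribution}

From now on, $h$ is an independent uniform point of $[0,H]^2$. Since the transition takes a bounded time and $H\to\infty$, we can repeat the argument of Lemma~\ref{lemmatwo} with $h_k$ in place of $u$.

\begin{lemma}\label{lemmathree}
For $k=2,3$, we have $\sup_t|y_k(U_t)-y_c(U_t)|=o(1)$.
\end{lemma}
\begin{proof}
Fix $\eta$, and choose $L$ such that the probability in Lemma~\ref{lemmawindow} is eventually at most $\eta$. For a function $F$ of the state, write
\[\nu(F)=\E\int_S^{S+L}F(U_t)\,dt.\]

With probability $1-o(1)$, the space $U_S$ arises by adding one vector to a state with $y^{[2]}<\eta$, so $y^{[1]}(U_S)<\eta$. By Lemma~\ref{lemmatwo}, both $y_1(U_S)$ and the $\tilde a_1$-mass of every line are then at most $\eta+o(1)$. By \eqref{eqak}, we get $y_k(U_S)\le C\eta+o(1)$. Similarly, $y_k(U_{S+L})\ge1-C\eta$ with probability at least $1-\eta-o(1)$. Therefore, by Lemma~\ref{lemmagrow}(a) and \eqref{eqarea},
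\begin{equation}\label{eqcross}
\nu(\langle\tilde a_k,\tilde c\rangle)\ge1-C\eta-o(1),\qquad\nu(\|\tilde c\|^2)\le1+o(1).
\end{equation}

To bound $\nu(\|\tilde a_k\|^2)$, let $w=h_k$ run through $[0,H]$ with everything else fixed, and write $U_{w,t}$ and $S(w)$. The function $S(w)$ is nonincreasing. Summing over the arrival times $w$ of this Poisson process, define
\begin{align*}
I_1&=\sum_w\int_{S(w-)}^{S(w-)+L}\bigl(y_k(U_{w,t})-y_k(U_{w-,t})\bigr)\,dt,\\
I_2&=\int_{-2M}^{2M}\bigl(y_c(U_{H,t})-y_c(U_{0,t})\bigr)\,dt.
\end{align*}
The vector arriving at $w$ is independent of the whole path $(U_{w-,t})_t$. So, as in Lemma~\ref{lemmagrow}(a), and using \eqref{eqarea},
\[\E I_1=H\nu(\|\tilde a_k\|^2),\qquad\E I_2=H(1+o(1)).\]

For each $t$, the increments in $I_1$ add up to at most $1+o(1)$, and only the times $t\in[S(H),S(0)+L]$ contribute. Thus,
\[I_1\le(1+o(1))\bigl(S(0)-S(H)+L\bigr).\]
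For $t<S(0)$, we have $y_c(U_{0,t})<\eta$. By Lemma~\ref{lemmawindow}, with probability $1-o(1)$, we have $y_c(U_{H,t})\ge1-\eta$ for all $t\ge S(H)+\sqrt H$. On this event,
\[I_2\ge(1-2\eta)\bigl(S(0)-S(H)-\sqrt H\bigr).\]

We always have $I_2\ge0$, and $I_1$ is at most $CL$ times the number of arrivals. So $I_1/H$ is bounded in $L^2$, and the exceptional events can be ignored when we take expectations. We obtain
\[\nu(\|\tilde a_k\|^2)\le(1-2\eta)^{-1}+o(1).\]
Together with \eqref{eqcross}, this gives $\nu(\|\tilde a_k-\tilde c\|^2)\le C\eta+o(1)$.

By Lemma~\ref{lemmagrow}(b), the expected variation of $y_k-y_c$ on $[S,S+L]$ is at most $C\sqrt\eta+o(1)$. With probability at least $1-\eta-o(1)$, both functions are within $C\eta$ of $0$ up to time $S$, and within $C\eta$ of $1$ after time $S+L$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\subsection{The distribution is uniform on a subspace}

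Let $\overline a_1$ be the image of $a_1$ in $V/U_t$. We remove from it the mass that was already at zero before the transition, and set
\[\mu_t=\frac{\overline a_1-x_-\one_{\{0\}}}\Delta.\]
This is a symmetric function on $V/U_t$, and $\mu_t(0)=y_1(U_t)$.

\begin{lemma}\label{lemmauniform}
The following statements hold uniformly in $t$.
\begin{enumerate}[(a)]
\item $\sum_v\mu_t(v)^2=y_1(U_t)+o(1)$.
\item Fix $\eta>0$. If $y_1(U_t)\ge\eta$, then $V/U_t$ has a finite additive subgroup $W$ such that
\[\max_v\bigl|\mu_t(v)-|W|^{-1}\one_W(v)\bigr|=o(1).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $a_k$ is the $k$th convolution power of $x_-\one_{\{0\}}+\Delta\mu_t$. Hence,
\[y_k(U_t)=\sum_{j=1}^k\frac{\binom kjx_-^{k-j}\Delta^j}{x_+^k-x_-^k}\,\mu_t^{*j}(0).\]
The coefficients are positive and add up to one. So Lemmas~\ref{lemmatwo} and~\ref{lemmathree} give
\begin{equation}\label{eqconv}
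\mu_t^{*2}(0)=\mu_t(0)+o(1),\qquad\mu_t^{*3}(0)=\mu_t(0)+o(1).
\end{equation}
By symmetry, the first relation is (a).

By \eqref{eqphases}, every subspace of bounded dimension has $\mu_t$-mass at most $1+o(1)$. To prove (b), it suffices to consider a deterministic sequence of functions $\mu$ that have this property, satisfy \eqref{eqconv}, and have $\mu(0)\ge\eta$, and to find $W$ along a subsequence.

List the atoms $v_1,v_2,\dots$ of $\mu$ in decreasing order of mass. Pass to a subsequence along which each $\mu(v_i)$ converges, and each integer linear relation among the atoms with positive limiting mass is eventually true or eventually false. We obtain a symmetric measure $\mu_\infty$ of total mass at most one on the countable abelian group with these generators and relations.

The total mass of $\mu$ is bounded, so $\mu(v_i)\le C/i$. The terms of $\mu^{*j}(0)$ that involve an atom beyond the $i$th therefore contribute at most $C/i$. Hence, \eqref{eqconv} passes to the limit, and
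\[\sum_v\mu_\infty(v)\sum_w\mu_\infty(w+v)\mu_\infty(w)=\sum_w\mu_\infty(w)^2>0.\]
By the Cauchy--Schwarz inequality, each inner sum is at most the right hand side. So $\mu_\infty$ has total mass one, and it is invariant under translation by every element of its support. It is therefore uniform on a finite subgroup. The corresponding atoms eventually form the required subgroup $W$.
\end{proof}

\section{The local limit -- The proofs of Theorems~\ref{thmmain} and~\ref{thmzero}}

Since $n$ is large in terms of $H$, Lemma~\ref{lemmaplant} allows us to replace $\cQ$ by the diagram of $U(u,t)+X_h$, and we do so in both proofs. Expectations transfer as well as probabilities, because $|\cQ_\delta|$ is at most the number of ridge arrivals in $[-M,M]$, which is Poisson with mean $O(M)$.

\medskip
\textbf{The proof of Theorem~\ref{thmmain}}

Let $\Theta$ depend on $[-R,R]^2$. For $A>0$, let
\[I(u)=\sum_{z\in\cQ\cap((u,u+A]\times[-2M,2M])}\Theta(\cQ-z).\]
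The sum in the theorem differs from $A^{-1}\int_{-M}^MI(u)\,du$ by $O(A)$ in $L^1$. So it is enough to prove that for our uniform random $u$,
\begin{equation}\label{eqgoal}
\lim_{A\to\infty}\limsup_{n\to\infty}\E\bigl|A^{-1}I(u)-\E\Theta(\cM_p)\bigr|=0.
\end{equation}
We fix $A$, then a small $\eta$, and then a large $L$.

Let $T$ be the first time at which $y_1(U_t)\ge\eta$. With probability $1-o(1)$, we have $-2M<T<3M/2$. The value $y_1(U_T)$ is the sum of $\mu_{T-}$ over the $p$ elements of a line. By Lemma~\ref{lemmauniform}(a), it is at most $\sqrt{p\eta}+o(1)$. Thus, Lemma~\ref{lemmauniform}(b) gives a subspace $W\subseteq V/U_T$ whose dimension $m$ satisfies
\[\eta-o(1)\le p^{-m}\le\sqrt{p\eta}+o(1).\]
In particular, $m$ is bounded for fixed $\eta$, and it is large if $\eta$ is small. By Lemma~\ref{lemmatwo}, each line of $W$ has mass $(p-1)p^{-m}+o(1)$ under both $\tilde a_1$ and $\tilde c$. Every other line has mass $o(1)$, uniformly.

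Condition on $u$, $X_h$, the ridges up to time $u$, and the cells up to time $T$. The later arrivals form independent Poisson processes. Consider the ridges arriving in $(u,u+L]$ and the cells arriving in $(T,T+L]$, and take their images in $V/U_T$.

The images outside $W$ are linearly independent modulo $W$ with probability $1-o(1)$, because a subspace of bounded dimension contains boundedly many lines. So these arrivals cancel in~\eqref{eqmixed}. The lines of $W$ arrive at the same rates as in the definition of $\mathcal D_m$, up to $o(1)$. Therefore, with probability $1-o(1)$, we can couple $\cQ-(u,T)$ to agree with $\mathcal D_m$ on $(0,L]^2$.

We check that this square captures the points counted by $I(u)$. A ridge arriving in $(u,u+A]$ is of one of three kinds.
\begin{itemize}
\item Its image is zero. It can contribute only if it lies outside $U_{-2M}$. Such ridges arrive at rate $y_1(U_T)-y_1(U_{-2M})\le\sqrt{p\eta}+o(1)$.
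\item Its image is outside $W$. We may assume that $u+A\le M$, so it can contribute only if it lies in $U(M,2M)+X_h$. The preimage of $W$ already has $y_1=1+o(1)$. By \eqref{eqphases}, so does its sum with $U(M,2M)+X_h$. Hence, such ridges arrive at rate $o(1)$.
\item Its image is a nonzero element of $W$. If $m$ is large in terms of $A$, and $L$ is large in terms of $m$, then with probability close to one, all these ridges die during $(T+R,T+L-R)$. This follows from the description of $\mathcal D_m$ in the proof of Lemma~\ref{lemmaflag}.
\end{itemize}
So, apart from an event of arbitrarily small probability, $I(u)$ agrees with the corresponding sum for $\mathcal D_m$, except for the terms born in $(u,u+R]$. These terms contribute $O(R)$ in $L^1$. Lemma~\ref{lemmaflag} now gives~\eqref{eqgoal}. \qed

\medskip
\textbf{The proof of Theorem~\ref{thmzero}}

A rational vector space has no nontrivial finite subgroup. So Lemma~\ref{lemmauniform}(b) shows that $y_1(U_t)$ jumps from $o(1)$ to $1+o(1)$ in a single step.

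Let $T(u)$ be the first time at which $y_1(U(u,t)+X_h)\ge1/2$. This function is nonincreasing, so the points of the diagram of the form $(u,T(u-))$ make up a decreasing set. The expected number of the other points of $\cQ_\delta$ is $2M$ times the expected total increase of $y_1(U_t)$ at times other than $T(u)$. This is $o(M)$. In the same way,
\[\E|\cQ_\delta|=2M\,\E\bigl(y_1(U_{2M})-y_1(U_{-2M})\bigr)=(2+o(1))M.\tag*{\qed}\]

\medskip
\textbf{The proof of Corollary~\ref{corfield}}

Among the points in $(0,R]\times[-R,R]$, take the one with the smallest first coordinate. Let $\Theta_R$ be the indicator that it exists and has a positive second coordinate. Since $\pi(i)>\pi(i+1)$ if and only if $Y_i>Y_{i+1}$,
\[\lim_{R\to\infty}\E\Theta_R(\cM_p)=\P(Y_1>Y_2)=\frac1{p+1}.\]

A diagram has at most one point for each ridge arrival, and the number of arrivals within distance $R$ of a given one has bounded second moment. By the Cauchy--Schwarz inequality, if two such point sets differ in $D$ points, then their sums $\sum_{z\in\cQ_\delta}\Theta_R(\cQ-z)$ differ by $O_R(\sqrt{\delta N\,\E D})$ in expectation.

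The statistic $\Theta_R$ vanishes on decreasing sets, and the expected number of points within distance $R$ of the boundary of the box is $O(R)$. So by Theorem~\ref{thmzero}, the normalized sum tends to $0$ in characteristic zero. By Theorem~\ref{thmmain}, it tends to $\E\Theta_R(\cM_p)$ in characteristic $p$.

Choose $R$ so that the limits for $\F$ and $\F'$ differ, and then fix a small enough $\delta$. For large $n$, the two expected sums differ by at least a constant times $\delta N$. Hence, $\E|\cP^\F\triangle\cP^{\F'}|$ is at least a constant times $\delta N$. \qed

\bigskip

\textbf{Open question:} Our argument averages along a short arc of $\Gamma$, and it uses the independence of the ridge times from the cell times. Does $\cM_p$ also arise when a ridge is born together with its first cell, as in~\cite{Mpers}, or in the random clique complex process?

\end{document}
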